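\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand\dC{\mathbb{C}}
\newcommand\dD{\mathbb{D}}
\newcommand\dZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\inter}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{importthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

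\begin{document}
\title{The measure of the Julia sets of a class of Newton maps:\\ a reduction to polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $f$ be the Newton map of $g(z)=\int_0^zp(t)e^{q(t)}\,dt+c$, with polynomials $p$ and $q$, and suppose that $f$ is transcendental. Without any assumption on the zeros of $g''$, we show that almost every orbit converges to a zero of $g$, or tends to $\infty$ in a Baker domain while $g$ tends to $0$, or lands in the filled Julia set of one of finitely many polynomial-like restrictions of $f$. In particular, the Julia set of $f$ has measure zero unless it contains a recurrent zero of $g''$ with bounded orbit. This extends a theorem of Wolff. Conversely, every polynomial occurs as a renormalization of such a Newton map. Hence there are functions $g$ for which Newton's method converges on an open dense set, but not almost everywhere.
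\end{abstract}

\section{Introduction and results}

Let $f$ be a transcendental meromorphic function in $\dC$, with iterates $f^n$. The \textit{Fatou set} $\cF(f)$ is the largest open set in which the iterates are defined and normal, and the \textit{Julia set} $\cJ(f)$ is the rest of the plane. For the basic theory we refer to \cite{bergweiler93s,milnor}. A point $z$ has \textit{bounded orbit} if all $f^n(z)$ are defined and form a bounded subset of $\dC$. We write $\omega(z)$ for the set of limit points of the orbit, and call $z$ \textit{recurrent} if $z\in\omega(z)$. Lebesgue measure is denoted by $\meas$.

Newton's method for an entire function $g$ is the iteration of the \textit{Newton map} $f(z)=z-g(z)/g'(z)$. The finite fixed points of $f$ are the zeros of $g$, and all of them are attracting. We consider
\begin{equation}\label{eq_g}
g(z)=\int_0^zp(t)e^{q(t)}\,dt+c,
\end{equation}
where $p\not\equiv0$ and $q$ are polynomials, $d=\deg q\ge1$ and $c\in\dC$. We always exclude the functions $\tilde pe^{\tilde q}$ with polynomials $\tilde p,\tilde q$, so that $f$ is transcendental. The finitely many zeros of $g''$ at which $g$ and $g'$ do not vanish are called the \textit{free critical points} of $f$.

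Bergweiler \cite{bergweiler93} proved that Newton's method converges to zeros of $g$ on an open dense set if every free critical orbit has a finite limit. Jankowski \cite{jankowski} showed that $\meas\cJ(f)=0$ under this hypothesis when $d=1$. For general $d$, the strongest result known to us is the following \cite[Theorem 1.1]{wolff}.

\begin{importthm}[Wolff]
If every free critical point is attracted by a periodic cycle, then $\meas\cJ(f)=0$.
\end{importthm}

We remove the hypothesis and determine where positive measure can come from. By a \textit{polynomial-like restriction} of $f$ we mean a holomorphic map $f:U'\to U$ such that $U'$ and $U$ are finite unions of bounded Jordan domains with disjoint closures, $\overline{U'}\subset U$, and each component of $U'$ is mapped properly onto a component of $U$. Its \textit{filled Julia set} consists of the points whose orbit stays in $U'$. For connected $U'$ and $U$, this is the notion of Douady and Hubbard \cite{dh}.

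\begin{thm}\label{thm_main}
Let $f$ be the Newton map of a function \eqref{eq_g}. There are finitely many polynomial-like restrictions of $f$, possibly none, whose filled Julia sets $K_1,\dots,K_r$ contain no zero of $g$, such that almost every $z\in\dC$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $f^n(z)$ converges to a zero of $g$;
\item $f^n(z)$ tends to $\infty$ in a Baker domain, and $g(f^n(z))\to0$;
\item $f^n(z)\in K_1\cup\dots\cup K_r$ for some $n$.
\end{enumerate}
Case (ii) is needed only if $0$ is an asymptotic value of $g$. Near $K_i$, the map $f$ is quasiconformally conjugate to a restriction of a polynomial $P_i$, and $\meas\cJ(f)>0$ if and only if $\meas\cJ(P_i)>0$ for some $i$.
\end{thm}

Theorems about polynomials can therefore be transferred to $f$. We record three consequences.

\begin{cor}\label{cor_measure}
Almost every point of $\cJ(f)$ has bounded orbit. If $\cJ(f)$ contains no free critical point which is recurrent and has bounded orbit, then $\meas\cJ(f)=0$.
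\end{cor}

A recurrent critical point that is attracted by a cycle is periodic, and thus lies in $\cF(f)$. So Corollary \ref{cor_measure} contains Wolff's theorem. It also allows Baker domains, as well as critical orbits that hit a pole, escape to $\infty$, or are dense in $\cJ(f)$.

\begin{cor}\label{cor_conv}
Suppose that every free critical point with bounded orbit either converges to a zero of $g$ or is a non-recurrent point of $\cJ(f)$. Then $g(f^n(z))\to0$ almost everywhere. If, moreover, $0$ is not an asymptotic value of $g$, then $f^n(z)$ converges to a zero of $g$ almost everywhere.
\end{cor}

\begin{cor}\label{cor_one}
Suppose that among the free critical points with bounded orbit at most one, counted with multiplicity, does not converge to a zero of $g$. Then $\meas\cJ(f)>0$ if and only if some iterate of $f$ has a quadratic-like restriction whose Julia set has positive measure.
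\end{cor}

Our second theorem shows that case (iii) cannot be narrowed down by excluding any polynomials.

\begin{thm}\label{thm_universal}
For every polynomial $P$ of degree $d\ge2$ there is a function \eqref{eq_g} with $p=1$ and $\deg q=d$ such that $f^2$ has a polynomial-like restriction hybrid equivalent to $P$. If $\cJ(P)$ is connected, then almost every orbit converges to a zero of $g$ or lands in the filled Julia set of this restriction. For $d=2$ one can take $q(t)=-t^2$.
\end{thm}

Buff and Ch\'eritat \cite{bc} found quadratic polynomials with a Cremer point whose Julia set has positive measure. These have no bounded Fatou components. By Theorem \ref{thm_universal}, there is thus $c\in\dC$ such that Newton's method for $\int_0^ze^{-t^2}\,dt+c$ converges on an open dense set, although $\meas\cJ(f)>0$. Together, the two theorems show that the measure problem for our Newton maps is equivalent to the one for polynomials. We do not address the latter.

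Theorem \ref{thm_main} is a measure-theoretic counterpart of a theorem of Drach and Schleicher \cite{ds}. They showed that for the Newton map of a polynomial, every point lies in the basin of a root, has trivial fiber, or lands in the filled Julia set of a renormalization. As in \cite{dlss,ds,ryz}, we cut the plane along invariant curves in the basins, and we use the first entry arguments that are standard for puzzles. In our setting the puzzle pieces are unbounded and need not be simply connected, and critical orbits may enter their ends. This is dealt with in Section \ref{sec_second}, by a fixed point count in the spirit of \cite{gm,rs}. Theorem \ref{thm_universal} is modelled on the renormalizations found for rational maps by Douady and Hubbard \cite{dh} and McMullen \cite{mcmullen}.

Section \ref{sec_general} contains two general lemmas. In Section \ref{sec_asymptotics} we describe $f$ near $\infty$. In Section \ref{sec_partition} we construct an invariant set that partitions the plane, and in Section \ref{sec_size} we estimate the size of the basins. Sections \ref{sec_first}--\ref{sec_conclusions} treat the resulting puzzles. Theorem \ref{thm_main} and its corollaries are proved in Section \ref{sec_proof}, and Theorem \ref{thm_universal} in Section \ref{sec_universal}.

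\section{Points of density and polynomial-like maps}\label{sec_general}

We write $\cD(z,r)$ for the open disk with centre $z$ and radius $r$, and $\dD=\cD(0,1)$. The \textit{hull} $\widehat X$ of $X\subset\dC$ is the union of $X$ and the bounded components of its complement, and $X$ is \textit{full} if $\widehat X=X$. Critical points are counted with multiplicity. In this section, $f$ is any transcendental meromorphic function.

Let $\Gamma\subset\dC$ be non-empty with $f(\Gamma)\subset\Gamma$, and suppose that $\cA=\bigcup_{n\ge0}f^{-n}(\Gamma)$ is open. An \textit{$\eps$-disk at $x$} is a univalent map $\varphi:\dD\to\dC\setminus\Gamma$ with $\varphi(0)=x$ and $\meas\varphi^{-1}(\cA)\ge\eps$. Replacing $\varphi(\zeta)$ by $\varphi(r\zeta)$ and $\eps$ by $\eps/2$, we can achieve that the image has bounded hyperbolic diameter in every domain that contained the original image. The bound depends only on $\eps$.

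\begin{lemma}\label{lem_density}
Let $z\in\dC$ and $\eps,D>0$. Suppose that for infinitely many $n$ there is an $\eps$-disk $\varphi_n$ at $f^n(z)$ such that the component $B_n$ of $f^{-n}(\varphi_n(\dD))$ containing $z$ is simply connected and is mapped by $f^n$ properly with degree at most $D$. Then $z$ is not a point of density of $\dC\setminus\cA$.
\end{lemma}

\begin{proof}
Let $\chi_n:\dD\to B_n$ be conformal with $\chi_n(0)=z$. Then $b_n=\varphi_n^{-1}\circ f^n\circ\chi_n$ is a Blaschke product of degree at most $D$ that fixes $0$. Choose $r<1$ with $\pi(1-r^2)<\eps/2$. The component of $b_n^{-1}(\cD(0,r))$ containing $0$ is mapped onto $\cD(0,r)$. It lies in $\cD(0,\rho)$ for some $\rho<1$ depending only on $r$ and $D$; see \cite{st}. Since $|b_n'|\le1/(1-\rho^2)$ there, the measure of $\chi_n^{-1}(\cA)\cap\cD(0,\rho)$ is bounded below. By Koebe's distortion theorem, so is the density of $\cA$ in $\cD(z,C|\chi_n'(0)|)$, for a constant $C$.

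It remains to show that $\chi_n'(0)\to0$. Otherwise, as the $\chi_n$ omit $\Gamma$, a subsequence converges to a univalent map $\chi$. Let $\rho<\rho'<1$. For large $n$ in this subsequence, $\chi_n(\cD(0,\rho))\subset\chi(\cD(0,\rho'))\subset B_n$. By the first inclusion, $\chi(\cD(0,\rho'))$ meets $\cA$. By the second it does not, because $B_n\cap f^{-m}(\Gamma)=\emptyset$ for $m\le n$.
\end{proof}

The filled Julia set $K$ of a polynomial-like restriction is compact and full, and $K\cap\cJ(f)=\partial K$. An orbit with $\dist(f^n(z),K)\to0$ eventually lies in $K$. The next lemma is a variant of the straightening theorem \cite{dh}. We write $\cK(P)$ for the filled Julia set of a polynomial $P$.

\begin{lemma}\label{lem_straight}
Let $f:U'\to U$ be a polynomial-like restriction whose filled Julia set $K$ has more than one point. Let $X\subset K$ be the hull of the closure of the orbits of the critical points in $K$.
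\begin{enumerate}[(a)]
\item There are a polynomial $P$ and a quasiconformal map $\phi$ of $\dC$ such that $\phi\circ f=P\circ\phi$ near $K$, and all critical points of $P$ outside $\phi(K)$ tend to $\infty$.
\item We have $\omega(z)\subset X$ for almost every $z\in K$.
\item We have $\meas\partial K>0$ if and only if $\meas\cJ(P)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $U$ slightly and passing to iterated preimages, we may assume that all boundaries are smooth and that all critical points in $\overline{U'}$ lie in $K$. For each component $Z$ of $U'$ choose a smooth Jordan domain $Z^+\supset\overline Z$, such that the $\overline{Z^+}$ are disjoint subsets of $U$. Let $B=\cD(0,r)\supset\overline U$ with $r>1$.

Define $F=f$ on $U'$. Extend $F$ to each annulus $Z^+\setminus Z$ as a smooth covering onto $B\setminus f(Z)$. Precomposing with a diffeomorphism of the annulus, we make it conformal on the finitely many preimages of the other components of $U$. Let $D\ge2$ be the sum of the degrees of the maps $f|_Z$. Put $F(z)=z^D$ outside $B$, and interpolate on $\overline B\setminus\bigcup Z^+$ by a quasiregular branched covering onto $\{r\le|z|\le r^D\}$.

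The map $F$ is holomorphic in $F^{-1}(U)$ and outside $\overline B$, and every other point leaves $B$ within two steps. So the iterates of $F$ have uniformly bounded dilatation, and $F$ is conjugate to a polynomial $P$ by a quasiconformal map $\phi$. The new critical points lie outside $\bigcup Z^+$ and tend to $\infty$. This proves (a).

For almost every $x\in\cJ(P)$, the set $\omega(x)$ lies in the closure of the critical orbits \cite{lyubich83}. Every bounded Fatou component of $P$ is eventually mapped to an attracting basin, a parabolic basin or a Siegel disk. Attracting and parabolic cycles and boundaries of Siegel disks lie in the closure of the critical orbits \cite{milnor}. Hence $\omega(x)\subset\phi(X)$ for almost every $x\in\cK(P)$, and such a point is eventually mapped into $\phi(K)$. Since $\phi(K)\cap\cJ(P)=\phi(\partial K)$ and $\phi^{\pm1}$ preserve null sets, (b) and (c) follow.
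\end{proof}

\section{A change of variables and the asymptotics of $f$}\label{sec_asymptotics}

From now on, $f$ is the Newton map of \eqref{eq_g}. After a linear change of variables, $q$ is monic. We call a point \textit{distant} if it lies outside a sufficiently large disk.

For large $R$, the preimage of $\dC\setminus(\overline{\cD(0,R)}\cup[0,\infty))$ under $q$ has $d$ components $\cS_j$, asymptotic to the sectors $2\pi(j-1)/d<\arg z<2\pi j/d$. By \cite[Corollary 4.2]{wolff}, there are constants $c_j$ with
\[
g(z)=c_j+\frac{p(z)}{q'(z)}e^{q(z)}\left(1+O(|z|^{-d})\right)\qquad\text{as }z\to\infty\text{ in }\overline{\cS_j}.
\]
Thus $c_1,\dots,c_d$ are the finite asymptotic values of $g$. Put
\[
w=q(z)+\log\frac{p(z)}{q'(z)}.
\]
Different branches differ by multiples of $2\pi i$, so $e^w$ and $\re w$ are well defined for distant $z$. Since $w\sim z^d$, each branch is univalent in the distant part of any sector of opening $3\pi/(2d)$. We use $w$ as a coordinate and write $h$ for $f$ in this coordinate. As $g'=q'e^w$, we have
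\begin{equation}\label{eq_f}
f(z)=z-\frac{1+c_je^{-w}+O(1/|w|)}{q'(z)}\qquad\text{in }\overline{\cS_j}.
\end{equation}
Using $w'=q'\cdot(1+O(1/|w|))$ and $w''=O(|w'|^2/|w|)$, we obtain, as long as $c_je^{-w}/w$ is small,
\begin{equation}\label{eq_h}
h(w)=w-1-c_je^{-w}+O\left(\frac{(1+|c_je^{-w}|)^2}{|w|}\right).
\end{equation}

Fix a large $L$. A neighbourhood of $\infty$ splits into three kinds of sets:
\begin{itemize}
\item domains $\cR_1,\dots,\cR_d$, mapped conformally by $w$ onto $\{\re w>L\}$, where $\cR_i$ has the bisector $\arg z=2\pi i/d$;
\item \textit{tracts} $\cT_j\subset\cS_j$, mapped conformally onto $\{\re w<-L\}$, where $\cT_j$ has the bisector $\arg z=(2j-1)\pi/d$;
\item $2d$ \textit{half-strips}, in which $|\re w|\le L$, each lying between some $\cR_i$ and some $\cT_j$.
\end{itemize}

\begin{lemma}\label{lem_asymptotics}
If $L$ is large enough, the following hold.
\begin{enumerate}[(a)]
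\item In $\cR_i$, the map $h$ is injective and $h(w)=w-1+O(1/\re w)$. It has an inverse branch $\psi:\cR_i\to\cR_i$ with $|(\psi^n)'(w)-1|\le1/10$ for all $n$.
\item If $c_j=0$, then $h$ maps the $\frac12$-neighbourhood of $\cT_j$ into $\cT_j$. There $f^n\to\infty$ and $g\circ f^n\to0$.
\item If $c_j\ne0$, then $f(z)/z\to\infty$ as $z\to\infty$ with $\arg z\to(2j-1)\pi/d$.
\item In a half-strip adjacent to $\cT_j$, let $w_k$ be the solutions of $e^w=-c_j$, or of $e^w=1$ if $c_j=0$, ordered by modulus. In the coordinate $t=w-w_k$, the map $h$ converges locally uniformly as $k\to\infty$. The limit is $h_0(t)=t-1+e^{-t}$ if $c_j\ne0$, and $t-1$ if $c_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The estimate in (a) follows from \eqref{eq_h}. Cauchy's inequality gives $h'(w)=1+O((\re w)^{-2})$. So $h$ is injective, $\psi$ exists by Rouch\'e's theorem, and $\re\psi(w)\ge\re w+1/2$. The bound for $(\psi^n)'$ follows from $\sum_n(L+n/2)^{-2}=O(1/L)$. Parts (b) and (d) follow from \eqref{eq_h}, and (c) follows from \eqref{eq_f}.
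\end{proof}

If $c_j=0$, we call $\cT_j$ a \textit{Baker tract}. It lies in an invariant Baker domain. Let $\cA$ be the set of all points that converge to a zero of $g$ or enter a Baker tract. This is an open and completely invariant subset of $\cF(f)$.

We have
\begin{equation}\label{eq_deriv}
f'(z)=\frac{g(z)g''(z)}{g'(z)^2}=\left(q'(z)+\frac{p'(z)}{p(z)}\right)(z-f(z)).
\end{equation}
So the finite critical values of $f$ are zeros of $g$ or images of free critical points. Let $N$ be the number of free critical points. The function $f$ has no finite asymptotic values \cite[\S7]{bergweiler93}.

\begin{lemma}\label{lem_degree}
Let $B\subset\dC$ be a simply connected domain containing only finitely many critical values. If a component $B'$ of $f^{-1}(B)$ contains $k<\infty$ critical points, then $f:B'\to B$ is proper of degree at most $k+1$.
\end{lemma}

\begin{proof}
The map is a branched covering. Its monodromy group is transitive and is contained in a group generated by $k$ transpositions.
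\end{proof}

\section{Partitioning the plane}\label{sec_partition}

\begin{lemma}\label{lem_gamma}
There is a closed set $\Gamma\subset\cA$, with complement $\Omega=\dC\setminus\Gamma$, that has the following properties.
\begin{enumerate}[(a)]
\item We have $f(\Gamma)\subset\Gamma$. The interior of $\Gamma$ contains the zeros of $g$ and the Baker tracts, and $\Gamma\cup\{\infty\}$ is a locally connected continuum.
\item For large $L'$, the set $\Gamma$ meets $\{\re w<-L'\}$ only in the Baker tracts. In $\{\re w>L'\}$ it consists of a locally finite family of disjoint simple curves, called \emph{tails}, which tend to $\infty$ and are mapped into themselves by $\psi$.
\item There are $\eps_0,C_0>0$ such that, in the coordinate $w$, every distant point within $\eps_0$ of $\Gamma$ lies in $\cA$, and every distant point with $\re w\ge-L$ is within $C_0$ of $\Gamma$.
\item Let $Y$ be a component of $f^{-1}(\Omega)$. Then $\dist(\arg z,(\pi/d)\dZ)\to0$ as $z\to\infty$ in $Y$, and the distant part of $Y\cap\cR_i$ lies between two tails.
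\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: distant zeros and Baker tracts.} Consider a half-strip between $\cR_i$ and $\cT_j$, with $w_k$ and $t$ as in Lemma \ref{lem_asymptotics}. Let $a_k=L+1+i\im w_k$, and let $\beta_k$ be the segment from $a_k$ to $\psi(a_k)$. By Lemma \ref{lem_asymptotics}(a), the curves $\tau_k=\bigcup_{n\ge0}\psi^n(\beta_k)$ are graphs over the real axis along which $\im w=o(\re w)$. They are disjoint, since $\psi$ is injective and close to a translation.

Put $\Delta_k=\{|t|\le1/4\}$ if $c_j\ne0$, and $\Delta_k=\overline{\cT_j}$ if $c_j=0$. The map $h_0$ sends $\{|t|\le1/2\}$ into $\{|t|<1/4\}$, and its iterates converge to $0$ on the positive axis. In the coordinate $t$, the segments $\beta_k$ converge to a segment of this axis. So in both cases there are $n_0$ and $\eps_0$ such that, for large $k$, the map $f^{n_0}$ sends the $\eps_0$-neighbourhoods of $\Delta_k$ and of $\beta_k,\dots,f^{n_0}(\beta_k)$ into $\Delta_k\subset\cA$. Let
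\[
\Gamma_k=\Delta_k\cup\tau_k\cup f(\beta_k)\cup\dots\cup f^{n_0}(\beta_k),
\]
and let $\Gamma^*$ be the union of these sets over all large $k$ and all half-strips. It is forward invariant. By Lemma \ref{lem_asymptotics}(d), its interior contains all but finitely many zeros of $g$.

\textit{Step 2: separating paths.} Let $r>0$. We claim that for large $k$, the set $f^{-1}(\Gamma^*)\setminus\cD(0,r)$ contains a path $\Lambda_k$ that comes from $\infty$ in $\cT_j$ with bounded $\im w$, crosses the half-strip, and ends with $\tau_k$. If $c_j=0$, we continue the curve in $\Gamma_k$ by a horizontal half-line in $\cT_j$.

Let $c_j\ne0$. The map $h_0$ sends $(-\infty,-1/4]$ diffeomorphically onto $[h_0(-1/4),\infty)$. The set $\Gamma_k$ contains a path $\alpha$ from $h(w_k-1/4)$ to $\infty$ that ends with $\tau_k$ and converges locally uniformly to this half-line as $k\to\infty$. Its lift starting at $w_k-1/4$ converges locally uniformly to $(-\infty,-1/4]$. Now $\re h$ is bounded above on the distant part of $\partial\cT_j$, and $f$ is bounded on bounded subsets of $\overline{\cT_j}$. So for large $k$ the lift enters $\cT_j$, stays there, avoids $\cD(0,r)$, and tends to $\infty$.

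Along the lift, $\arg f(z)$ tends to the direction of the bisector of $\cR_i$, while $z\in\cT_j$. Hence $f(z)-z$ eventually omits the opposite direction and has bounded argument. By \eqref{eq_f}, $\im w$ is bounded along the lift. Joining the lift to $\alpha$ within $\Delta_k$ proves the claim.

The two ends of $\Lambda_k$ tend to $\infty$ in the directions of the bisectors of $\cT_j$ and $\cR_i$, and $\Lambda_k$ passes $\cD(0,r)$ on the side of the half-strip. So it separates $\cD(0,r)$ from the distant part of every closed sector strictly between these bisectors, and from the part of $\cR_i$ beyond $\tau_k$. Therefore the conclusion of (d) holds for every connected set $Y$ disjoint from $f^{-1}(\Gamma^*)$.

\textit{Step 3: the remaining zeros.} Let $\xi$ be one of the remaining zeros and $B$ its immediate basin. It is simply connected \cite[Theorem 2.7]{ms}. By Lemma \ref{lem_degree}, $f|_B$ is conjugate to a finite Blaschke product with an attracting fixed point in $\dD$. This product has a repelling fixed point on $\partial\dD$. Linearizing there, we get a simple curve $\tau:[0,\infty)\to B$ with $f(\tau(s+1))=\tau(s)$ that leaves every compact subset of $B$, and whose arcs $\tau([s,s+1])$ have bounded hyperbolic diameter.

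The spherical diameters of these arcs tend to $0$. So a finite limit point of $\tau$ would be a fixed point in $\partial B$, which is impossible. Thus $\tau(s)\to\infty$; compare \cite{ms}. By Step 2, the curve eventually lies in one $\cR_i$ or in one tract. In a tract, Lemma \ref{lem_asymptotics}(c) would give $|\tau(s)|\ge2|\tau(s+1)|$, which is absurd. So $\tau$ ends in $\cR_i$, and $\psi(\tau(s))=\tau(s+1)$ for large $s$.

Let $\Delta_\xi\subset B$ be a closed disk about $\xi$ that is mapped into its interior. Only finitely many of the arcs $f^n(\tau([0,1]))$ leave $\Delta_\xi$. We obtain $\Gamma$ by adding to $\Gamma^*$ the sets $\Delta_\xi\cup\bigcup_{n\ge0}f^n(\tau)$.

Now (b) and (d) hold. The set $\Gamma\cup\{\infty\}$ is a union of locally connected continua that contain $\infty$ and whose spherical diameters tend to $0$, so (a) holds. The first part of (c) follows from Step 1 and $|(\psi^n)'|\ge9/10$. For the second part, note that the points $a_k$ have bounded gaps on the line $\re w=L+1$. Every point of $\cR_i$ has the form $\psi^n(w)$ with $L<\re w\le L+2$, and $|\psi^n(w)-\psi^n(a_k)|\le2|w-a_k|$.
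\end{proof}

By (a), we have $\cA=\bigcup_nf^{-n}(\Gamma)$ and $f^{-1}(\Omega)\subset\Omega$. The components of $\Omega$ are simply connected, and their boundaries in $\hat\dC$ are locally connected, by Torhorst's theorem. No Jordan curve in $\Omega$ surrounds a fixed point.

The region between two consecutive tails is called a \textit{channel}. We say that a domain \textit{contains} a channel if it contains its distant part. Both $f$ and $\psi$ map the distant part of a channel into that channel. By (d), every distant point of a component of $f^{-1}(\Omega)$ lies either in one of finitely many channels or in a tract. In the second case $f(z)/z\to\infty$ as $z\to\infty$.

\section{The size of the basins}\label{sec_size}

From now on, $\eps$-disks refer to the sets $\Gamma$ and $\cA$ just defined. The next lemma plays the role of the density estimates in \cite[Sections 7--10]{wolff}.

\begin{lemma}\label{lem_size}
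There are $\eps,C>0$ such that at every point of $\Omega$ there is an $\eps$-disk whose image has diameter at most $C$.
\end{lemma}

\begin{proof}
It suffices to show that every sequence $(x_n)$ in $\Omega$ has a subsequence for which such $\eps$ and $C$ exist.

If $(x_n)$ is bounded, take the largest disk about $x_n$ that lies in $\Omega$. Its radius is bounded, and it touches $\Gamma$ at a point which has a neighbourhood of fixed radius in $\cA$. So $\cA$ has density bounded below in this disk. If $x_n\to\infty$ and $\re w(x_n)$ is bounded below, the same argument applies in the coordinate $w$, by Lemma \ref{lem_gamma}(c).

There remains the case that $x_n\in\cT_j$ with $c_j\ne0$, and $v_n=w(x_n)$ satisfies $\re v_n\to-\infty$. Write $w=v_n+t$. Every fixed disk in the $t$-plane lies in $\Omega$ for large $n$. By Lemma \ref{lem_gamma}(c), the set $\cA$ has density bounded below in all large distant disks of the half-planes $w(\cR_i)$. By Koebe's theorems, it is thus enough to find $r>0$ and a bounded sequence $(t_n)$ such that $w\circ f$ maps $\cD(t_n,r)$ univalently into the distant part of such a half-plane, with derivative tending to $\infty$.

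Put $b_n=-c_je^{-v_n}$, so that $b_n\to\infty$. If $b_n/v_n\to0$, then \eqref{eq_h} gives
\[
h(v_n+t)=v_n+b_n(e^{-t}+o(1))
\]
locally uniformly. Also $\re v_n=o(|b_n|)$. So we can take $r=1/2$ and $t_n\in[-\pi i,\pi i]$ with $b_ne^{-t_n}>0$.

Otherwise we may assume that $|b_n/v_n|$ is bounded below. With $A_n=b_n/q'(x_n)$, the quotient $|A_n/x_n|$ is then bounded below, and \eqref{eq_f} gives $f=x_n+A_n(e^{-t}+o(1))$. The point $y_n=2|x_n|+|A_n|$ lies on the bisector of $\cR_d$, and $y_n$, $|y_n-x_n|$ and $|A_n|$ are comparable. So there is a bounded sequence $(t_n)$ with $x_n+A_ne^{-t_n}=y_n$. For small $r$, the map $f$ sends $\cD(t_n,r)$ univalently into $\cD(y_n,y_n/(10d))\subset\cR_d$, with derivative comparable to $y_n$. This proves the lemma.
\end{proof}

\section{Puzzles: first part}\label{sec_first}

We first show that pullbacks are usually simply connected. The winding number identity in the next proof was used for Newton maps in \cite{bfjk}.

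\begin{lemma}\label{lem_wind}
Let $\gamma\subset\Omega$ be a Jordan curve that surrounds a pole and satisfies $f(\gamma)\subset\dC\setminus\gamma$. Then $f\circ\gamma$ has non-zero winding number about the points of $\gamma$, and no point inside $\gamma$ is mapped to $\gamma$.
\end{lemma}

\begin{proof}
Orient $\gamma$ positively and let $a\in\gamma$. Let $m\ge1$ be the number of poles and $n_a$ the number of $a$-points of $f$ inside $\gamma$. The map $(s,t)\mapsto f(\gamma(s))-\gamma(t)$ has no zero on the torus, so
\[
\wind(f\circ\gamma-\gamma,0)=\wind(f\circ\gamma,a)+\wind(\gamma,f(a)).
\]
As $\gamma$ surrounds no fixed point, this reads $-m=(n_a-m)+\wind(\gamma,f(a))$. Hence $n_a=0$ and $\wind(f\circ\gamma,a)=-m$.
\end{proof}

\begin{lemma}\label{lem_pullback}
Let $B_0\subset\Omega$ be a simply connected domain. For $0\le j<n$, let $B_{j+1}$ be a component of $f^{-1}(B_j)$ that is disjoint from $B_j$. Then all $B_j$ are simply connected. If each free critical point lies in at most $l$ of them, then $f^n:B_n\to B_0$ is proper of degree at most $2^{lN}$.
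\end{lemma}

\begin{proof}
Suppose that $B_j$ is simply connected, and let $\gamma\subset B_{j+1}$ be a Jordan curve. Then $f\circ\gamma$ has winding number zero about every point outside $B_j$, in particular about the points of $\gamma$. By Lemma \ref{lem_wind}, $\gamma$ surrounds no pole. By the argument principle, its interior is mapped into $B_j$ and thus lies in $B_{j+1}$. So $B_{j+1}$ is simply connected. The degree bound follows from Lemma \ref{lem_degree} and $k+1\le2^k$.
\end{proof}

Until the end of Section \ref{sec_conclusions}, we fix a point of density $z$ of the closed set $\dC\setminus\cA$ whose orbit $z_n=f^n(z)$ contains no pole and no critical point. Every $z_n$ is then such a point as well, so we may discard finitely many $z_n$ when convenient.

Let $V'\subset V\subset\Omega$ be open, where $V'$ is a union of components of $f^{-1}(V)$. Put $V_0=V$ and $V_{m+1}=V'\cap f^{-1}(V_m)$. The components of $V_m$ are the \textit{pieces of depth} $m$. Two pieces are nested or disjoint, and $f$ maps each piece of depth $m+1$ properly onto a piece of depth $m$. We will use the following \textit{first entry property}. If the orbit lies in $V'$ and $z_n$ is its first point in a piece $Y$, then the pullbacks of $Y$ along $z_n,z_{n-1},\dots,z_0$ are pairwise disjoint. Indeed, otherwise one of them lies in another, and applying an iterate of $f$ yields an earlier visit to $Y$.

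\begin{lemma}\label{lem_finite}
The orbit of $z$ meets only finitely many components of $f^{-1}(\Omega)$, and it does not tend to $\infty$.
\end{lemma}

\begin{proof}
Suppose that it meets infinitely many components. All but finitely many of them are mapped conformally onto components of $\Omega$. Let $z_n$ be the first point of the orbit in such a component $Y$. By Lemma \ref{lem_size}, there is an $\eps$-disk at $z_n$ with image in $Y$. Its pullbacks are pairwise disjoint by the first entry property. Since $n$ can be arbitrarily large, Lemmas \ref{lem_pullback} and \ref{lem_density} give a contradiction.

Now suppose that $z_n\to\infty$. An orbit in $\cR_i$ later passes through the strip $L<\re w\le L+2$, which has bounded intersection with each component of $f^{-1}(\Omega)$. So $z_n$ lies in a tract for all large $n$, with $\arg z_n$ close to the bisector. Hence $z_{n+1}/z_n\to\infty$, and $f'(z_n)\to\infty$ by \eqref{eq_deriv}. With $C$ as in Lemma \ref{lem_size}, the disk $\cD(z_{n+1},2C)$ contains no critical value for large $n$. By Koebe's theorem, the branch of $f^{-1}$ that takes $z_{n+1}$ to $z_n$ maps $\cD(z_{n+1},C)$ into $\cD(z_n,C)$. So the disks from Lemma \ref{lem_size} can be pulled back univalently to a fixed point $z_{n_0}$ of the orbit, contradicting Lemma \ref{lem_density}.
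\end{proof}

We call a pair $(V',V)$ as above a \textit{puzzle} if $V'$ has finitely many components, contains $z_n$ for all large $n$, and the following hold:
\begin{enumerate}[(P1)]
\item The components of $V$ are simply connected and have locally connected boundary in $\hat\dC$.
\item For some $\eps>0$ and all large $n$, there is an $\eps$-disk at $z_n$ with image in $V$.
\item No point of $\partial V$ has a bounded orbit contained in $\overline{V'}$.
\item Every point of $\partial V\cap\cR_i$ with sufficiently large $\re w$ lies in $\Gamma$.
\end{enumerate}
A puzzle is \textit{connected} if $V$ and $V'$ are. We get a puzzle by taking $V=\Omega$, and for $V'$ the union of the components of $f^{-1}(\Omega)$ that meet the orbit. Here (P3) holds because a bounded orbit in $\Gamma$ converges to a zero of $g$, and so enters the interior of $\Gamma$.

\begin{lemma}\label{lem_inherit}
Let $(V',V)$ be a puzzle.
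\begin{enumerate}[(a)]
\item Properties (P2) and (P4) hold for every $V_m$ in place of $V$.
\item If the puzzle is connected and $H$ is the hull of $V'$, then $(V'\cap f^{-1}(H),H)$ is a puzzle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $m$. Let $Y'$ be the piece of depth $m+1$ containing $z_n$. Take an $\eps$-disk at $z_{n+1}$ of bounded hyperbolic diameter in $Y=f(Y')$. If its image contains no critical value of $f:Y'\to Y$, it lifts to an $\eps$-disk at $z_n$. Otherwise $z_{n+1}$ lies in a fixed compact subset of $Y$, and so $z_n$ lies in a fixed compact subset of $Y'$. The domain $Y'$ meets the open set $\cA$, and any two of its points lie in a simply connected subdomain. By compactness, there is an $\eps'$-disk at $z_n$ in $Y'$ with $\eps'$ independent of $n$. As there are finitely many $Y'$, this gives (P2). Property (P4) follows from $f(\partial V_{m+1})\subset\partial V_m\cup\{\infty\}$ and the invariance of the tails under $\psi$.

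(b) We have $H\subset V$ and $\partial H\subset\partial V'$. So (P2) and (P4) follow from (a), and (P3) follows from $f(\partial V')\subset\partial V\cup\{\infty\}$. For (P1), let $\chi:\dD\to V$ be conformal. It extends continuously to $\overline\dD$, with values in $\hat\dC$. A collar of $\partial H$ in $V'$ is parametrized by a branch of $\zeta\mapsto f^{-1}(\chi(\zeta^l))$ on an annulus $r<|\zeta|<1$, for some $l$. The cluster set of this map at $\zeta\in\partial\dD$ is a connected subset of the countable set $f^{-1}(\chi(\zeta^l))\cup\{\infty\}$, and hence a point. So the boundary of $H$ in $\hat\dC$ is a curve.
\end{proof}

By (P4), every distant point of a piece of positive depth lies in a tract or in a channel contained in that piece. If $V'$ contains a channel $e$, then for every $m$ there is a piece $Y_m(e)$ of depth $m$ containing $e$, and $Y_{m+1}(e)\subset Y_m(e)=f(Y_{m+1}(e))$.

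\begin{lemma}\label{lem_nest}
If each $Y_m(e)$ contains infinitely many $z_n$, then $(Y_1(e),Y_0(e))$ is a connected puzzle.
\end{lemma}

\begin{proof}
Write $Y_m=Y_m(e)$, and assume that the whole orbit lies in $V'$. It suffices to show that some $z_n$ lies in $\bigcap_mY_m$, because this set is forward invariant. Suppose not.

The degrees of $f:Y_{m+1}\to Y_m$ do not increase with $m$, so they are constant for $m\ge m_0$. For these $m$ we have $Y_{m+1}\cap f^{-1}(Y_{m+1})=Y_{m+2}$, and so $f$ maps $Y_{m+1}\setminus Y_{m+2}$ into $Y_m\setminus Y_{m+1}$. There are arbitrarily large $n$ and $m>m_0$ such that $z_n\in Y_m\setminus Y_{m+1}$ and $z_n$ is the first point of the orbit in $Y_m$. Let $Y\subset Y_m\setminus Y_{m+1}$ be the piece of depth $m+1$ that contains $z_n$, and put $s=m-m_0$.

The pieces $f^j(Y)\subset Y_{m-j}\setminus Y_{m-j+1}$ with $0\le j\le s$ are pairwise disjoint. So are the pullbacks of $Y$ along $z_n,\dots,z_0$, by the first entry property. The piece $f^s(Y)$ has depth $m_0+1$. By Lemma \ref{lem_inherit}, it contains an $\eps$-disk at $z_{n+s}$ with $\eps$ independent of $n$. Lemma \ref{lem_pullback} applies to its pullbacks with $l=2$, and this contradicts Lemma \ref{lem_density}.
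\end{proof}

\section{Puzzles: second part}\label{sec_second}

In this section we separate the orbit from the channels.

\begin{prop}\label{prop_channels}
There are a puzzle and $m\ge1$ such that only finitely many $z_n$ lie in pieces of depth $m$ that contain a channel.
\end{prop}

The idea is as follows. Otherwise the orbit is trapped in a piece that is mapped over itself. As this piece has no fixed point, it contains at least as many channels as its degree. Then some inverse branch of $f$ fixes two of the channels. For a suitably chosen piece this branch can be iterated in a fixed domain, where its iterates would have two different limits.

\begin{proof}
Suppose that the proposition is false.

\textit{Step 1: a minimal puzzle.} In any puzzle, $V'$ contains only finitely many channels. So one of them satisfies the hypothesis of Lemma \ref{lem_nest}. Hence every puzzle $(V',V)$ yields a connected puzzle whose first set is a component of $V'$.

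Choose a connected puzzle $(V',V)$ for which the number of critical points in $V'$ is minimal. Let $\delta$ be the degree of $f:V'\to V$. If $\delta=1$, the disks from (P2) pull back univalently, contradicting Lemma \ref{lem_density}. So $\delta\ge2$.

Let $\chi:\dD\to V$ be conformal, extended continuously to $\overline\dD$. Put $D'=\chi^{-1}(V')$ and $G=\chi^{-1}\circ f\circ\chi:D'\to\dD$. The distant part of a channel contained in $V'$ is a Jordan domain in $\hat\dC$, cut off from $V$ by a crosscut. It corresponds to a one-sided neighbourhood of a point of $\partial\dD$, the only point of that neighbourhood at which $\chi=\infty$. Let $\zeta_1,\dots,\zeta_k$ be these points, in cyclic order.

By reflection, $G$ extends to a conformal germ at $\zeta_l$ with $G(\zeta_l)=\zeta_l$ and $G'(\zeta_l)>0$. If $G'(\zeta_l)\le1$, then the attracting basin or a parabolic petal would give an orbit in $\dD$ converging to $\zeta_l$. This is impossible, because $\re w$ decreases along orbits in a channel. So $G'(\zeta_l)>1$.

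\textit{Step 2: $k\ge\delta$.} As $G$ has no fixed point, $u(\zeta)=\zeta/G(\zeta)$ has $\delta$ poles in $D'$. Also $\limsup|u|\le1$ on $\partial D'$. So $u$ maps $\{|u|>1\}$ properly, with degree $\delta$, onto $\hat\dC\setminus\overline\dD$. The solutions of $u=s$, counted with multiplicity, therefore form $\delta$ paths $\zeta(s)$, $1<s<\infty$.

Consider one of them and put $x(s)=\chi(\zeta(s))$. Then $f(x(s))=\chi(\zeta(s)/s)$. Since $\chi$ is uniformly continuous in the spherical metric, a finite limit point of $x(s)$ as $s\to1$ would be a fixed point of $f$ in $\overline V$. But all fixed points are interior to $\Gamma$. Hence $x(s)\to\infty$.

The point $f(x(s))$ lies on the hyperbolic geodesic of $V$ from $\chi(0)$ to $x(s)$. The diameter of this geodesic is at most an absolute constant times that of any arc in $V$ with the same endpoints \cite[Theorem 4.20]{pommerenke}. So $f(x(s))/x(s)$ is bounded at those $s$ where $|x(s)|$ reaches a new maximum. Thus the path does not end in a tract. It ends in a channel, which means that $\zeta(s)\to\zeta_l$ for some $l$. Since $u'(\zeta_l)=(1-G'(\zeta_l))/\zeta_l\ne0$, at most one of the $\delta$ paths ends at $\zeta_l$. Hence $k\ge\delta$.

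\textit{Step 3: a branch fixing two channels.} Choose $r<1$ such that all critical values of $G$ lie in $\cD(0,r)$, and put $A=\{r<|\zeta|<1\}$. The set $G^{-1}(\cD(0,r))$ is connected. Let $\sigma$ be its outer boundary curve. The part of $D'$ outside $\sigma$ is an annulus $A'$ that covers $A$, with degree at most $\delta$.

Lift the segment $[r\zeta_l,\zeta_l)$ by the inverse branch fixing $\zeta_l$. The lifts are disjoint arcs joining $\sigma$ to $\zeta_l$ in $A'$, so their initial points lie on $\sigma$ in the same cyclic order. The arc of $\sigma$ between the $l$th and the $(l+1)$st of these points is mapped onto the circular arc from $r\zeta_l$ to $r\zeta_{l+1}$, followed by $n_l\ge0$ full turns. We have $1+\sum_ln_l\le\delta\le k$. So some $n_l$ is zero, say $n_1=0$.

Let $I$ be the open arc of $\partial\dD$ from $\zeta_1$ to $\zeta_2$, and let $S=\{\rho\zeta:r<\rho<1,\ \zeta\in I\}$. As $n_1=0$, there is a branch $\Psi$ of $G^{-1}$ on $S$ that agrees with the branch fixing $\zeta_1$ near $\zeta_1$, and with the branch fixing $\zeta_2$ near $\zeta_2$. The two lifted segments and the arc of $\sigma$ between them form a crosscut of $\dD$. Let $S'$ be its side adjacent to $I$. Then
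\begin{equation}\label{eq_side}
D'\cap S'=\Psi(S).
\end{equation}

\textit{Step 4: removing the ends over $I$.} The set $E=\{\zeta\in I:\chi(\zeta)=\infty\}$ is compact and contains no arc. Let $\cO$ be a neighbourhood of $E$ in $\overline\dD$ whose closure lies in $(S\cap S')\cup I$. Put $C_R=\{\zeta\in\cO\cap\dD:|\chi(\zeta)|>R\}$. These sets shrink to $E$ as $R\to\infty$. We claim that
\begin{equation}\label{eq_caps}
G(C_R\cap D')\subset C_{2R}\qquad\text{for all }R\ge R_0,
\end{equation}
if $R_0$ is large. Let $\zeta\in C_R\cap D'$. As $\zeta$ is not close to any $\zeta_l$, the point $\chi(\zeta)$ lies in a tract, and so $|\chi(G(\zeta))|>2R$. By \eqref{eq_side}, we have $G(\zeta)\in S$ and $\zeta=\Psi(G(\zeta))$. So $G(\zeta)$ lies in $\cO$, or else it is close to $\zeta_1$ or $\zeta_2$. In the second case $\zeta$ would be close to the same point. This proves \eqref{eq_caps}.

Since $z_n\not\to\infty$, it follows that $\chi^{-1}(z_n)\notin C_{R_0}$ for all large $n$. The set $E$ has arbitrarily small neighbourhoods with connected complement in $\dD$. So for large $R$, one component $D_0$ of $\dD\setminus\overline{C_R}$ contains $\dD\setminus C_{R_0}$, and the hyperbolic distance from $\dD\setminus C_{R_0}$ to $\dD\setminus D_0$ is as large as we like. (If $E=\emptyset$, then $D_0=\dD$.)

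The domain $\chi(D_0)$ is a complementary component of the locally connected continuum formed by $\partial V\cup\{\infty\}$ and some arcs of the circle $|x|=R$. So it satisfies (P1). It satisfies (P2) and (P4) if $R$ is large. Since $D_0$ is simply connected and contains all critical values, $G^{-1}(D_0)$ is connected. By \eqref{eq_caps}, it is disjoint from $C_{R/2}$, which contains $\overline{C_R}\cap\dD$. It contains the points of $\dD$ near $\zeta_1$, and so $G^{-1}(D_0)\subset D_0$. The new boundary points of $\chi(D_0)$ lie in the open set $\chi(C_{R/2})$, hence outside the closure of $\chi(G^{-1}(D_0))$. This gives (P3). Thus $(\chi(G^{-1}(D_0)),\chi(D_0))$ is a connected puzzle.

\textit{Step 5: a continuum that avoids $I$.} Let $D_{n+1}$ be the hull of $G^{-1}(D_n)$. We claim that $D_n$ contains all critical values of $G$, and that $(\chi(G^{-1}(D_n)),\chi(D_n))$ is a connected puzzle. Suppose this holds for $n$. By Lemma \ref{lem_inherit}, the pair for $n+1$ is a puzzle. If $D_{n+1}$ omitted a critical value, Step 1 would produce a connected puzzle with fewer critical points than $V'$. So $D_{n+1}$ contains all critical values, and $G^{-1}(D_{n+1})$ is connected. This proves the claim.

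The sets $D_n$ decrease. So $M=\bigcap_n\overline{D_n}$ is a continuum. It contains $\zeta_1$, $\zeta_2$ and the critical values, and it is disjoint from $E$. We show that $M\cap I=\emptyset$.

Let $\eta\in M\cap I$. Then $\eta\in\partial D_{n+1}\subset\overline{G^{-1}(D_n)}$ for all $n$. By \eqref{eq_side}, there are $y_n\in D_n\cap S$ with $\Psi(y_n)\to\eta$. A limit point $\eta'$ of $(y_n)$ lies in $M\cap\overline I$, because $G$ is proper. It is not an endpoint of $I$, because $\Psi$ fixes the endpoints. So $\eta'\in M\cap I$ and $f(\chi(\eta))=\chi(\eta')$.

Repeating this, we get a sequence $\eta,\eta',\eta'',\dots$ in $M\cap I$. There are arbitrarily small neighbourhoods of $\zeta_1$ and $\zeta_2$ which $\Psi$ maps into themselves. If a term of the sequence lies in such a neighbourhood, then so do all earlier terms. Hence the sequence stays in a compact subset of $I\setminus E$. So $\chi(\eta)\in\partial V$ has a bounded orbit in $\overline{V'}$, contradicting (P3).

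\textit{Step 6: the contradiction.} Let $W$ be the component of $\dD\setminus M$ adjacent to $I$. It is simply connected, since $M\cup\partial\dD$ is connected, and it contains no critical value. So $\Psi$ extends from a one-sided neighbourhood of $I$ to a branch of $G^{-1}$ on $W$.

Let $x\in W$. Join $x$ by a path in $W$ to a point $y\in I$ near $\zeta_1$. This path avoids $\overline{D_n}$ for some $n$. Its image under $\Psi$ joins $\Psi(x)$ to $\Psi(y)\in I$ and avoids $\overline{G^{-1}(D_n)}$. So it avoids the closure of the hull $D_{n+1}$, and hence it avoids $M$. Therefore $\Psi(x)\in W$.

Thus $\Psi$ maps $W$ into itself, and its iterates form a normal family. Let $B$ be a small disk about $\zeta_1$. The component of $W\cap B$ adjacent to $I$ is mapped into itself, and there $\Psi$ is the branch fixing $\zeta_1$. So $\Psi^n\to\zeta_1$ on an open subset of $W$. In the same way, $\Psi^n\to\zeta_2$ on another open subset. This contradicts the identity theorem.
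\end{proof}

\section{Puzzles: conclusions}\label{sec_conclusions}

\begin{prop}\label{prop_landing}
Some $z_n$ lies in the filled Julia set of a polynomial-like restriction $f:U'\to U$ with $U\subset\Omega$.
\end{prop}

\begin{proof}
\textit{Step 1: an isolated invariant set.} Take the puzzle and the depth $m$ from Proposition \ref{prop_channels}. Let $Q$ be the union of the finitely many pieces of depth $m$ that contain no channel. There is $R$ such that $|f(x)|\ge2|x|$ for all $x\in\overline Q$ with $|x|\ge R$. As $z_n\not\to\infty$, the point $z_n$ lies in $O=Q\cap\cD(0,R)$ for all large $n$.

For $X\subset O$ put $T(X)=O\cap f^{-1}(X)$. Since $f(\partial Q)\cap Q=\emptyset$, the map $f:T(O)\to O$ is proper. The set $K=\bigcap_n\overline{T^n(O)}$ is compact, forward invariant and contained in $\cD(0,R)$. A point of $K\cap\partial Q$ would be mapped by $f^m$ to a point violating (P3). So $K\subset O$, and $K$ is the set of points whose orbit stays in $O$. In particular, $z_n\in K$ for large $n$. By equicontinuity and Montel's theorem, $K\cap\cJ(f)=\partial K$.

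Let $X_0\subset O$ be a compact neighbourhood of $K$. Then $T^l(X_0)\subset\inter X_0$ for some $l$. Choose successively compact neighbourhoods $X_{j+1}$ of $T(X_j)$, for $j<l-1$, so small that $T(X_{l-1})\subset\inter X_0$. Their union $X$, including $X_0$, satisfies $T(X)\subset\inter X$. So there is an open set $U_0$ with $T(X)\subset U_0$ and $\overline{U_0}\subset X$, bounded by finitely many disjoint smooth curves that avoid the critical orbits. The sets $U_n=T^n(U_0)$ are smoothly bounded, $\overline{U_{n+1}}\subset U_n$ and $\bigcap_nU_n=K$. Each boundary curve of $U_{n+1}$ covers a boundary curve of $U_n$.

\textit{Step 2: no poles are enclosed.} Suppose that a boundary curve $\gamma$ of $U_2$ surrounds a pole. By Lemma \ref{lem_wind}, the boundary curve $\gamma'=f(\gamma)$ of $U_1$ surrounds $\gamma$, and hence the pole. By the same lemma, no point inside $\gamma'$ is mapped to $\gamma'$. But $\gamma$ is, which is a contradiction.

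After renumbering, we may thus assume that $f$ is holomorphic in the closure of $\widehat{U_0}$. By the maximum principle, $f(\widehat K)\subset\widehat K$, and so $\inter\widehat K\subset\cF(f)$.

\textit{Step 3: filling the holes.} Each boundary curve of $U_0$ either lies in $\inter\widehat K$ or is disjoint from $\widehat K$. Choose $n\ge1$ such that the curves of the second kind are disjoint from the closure of $U=\widehat{U_n}$. Note that $U\subset\Omega$.

Let $x\in\partial K$, and let $Y$ be the component of $U_1$ containing $x$. Then $f$ maps the Jordan domain $\widehat Y$ properly onto the interior of a boundary curve $\gamma$ of $U_0$. Since $f(x)\in\cJ(f)$, the curve $\gamma$ is of the second kind. So the closure of the component $Z^*$ of $U$ containing $f(x)$ lies inside $\gamma$. Hence the component $Z$ of $f^{-1}(Z^*)$ containing $x$ is a Jordan domain with closure in $\widehat Y$, and $f:Z\to Z^*$ is proper.

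As $f(\partial Z)\subset\partial U_n$ and $f(\partial Y)\subset\partial U_0$, the curve $\partial Z$ does not meet $\partial Y$. It cannot lie in a hole of $Y$, since it surrounds $x\in Y$. So $\partial Z\subset Y$. It follows that $\partial Z\subset\partial U_{n+1}\subset U_n$, and thus $\overline Z\subset U$.

Only finitely many domains $Z$ arise, and they have disjoint closures. Let $U'$ be their union. Then $f:U'\to U$ is a polynomial-like restriction. Its filled Julia set contains the invariant set $\partial K$. Being full, it contains $K$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The points of $\cA$ satisfy (i) or (ii), and there are no Baker tracts unless $0$ is an asymptotic value of $g$. By the Lebesgue density theorem and Proposition \ref{prop_landing}, almost every point of $\dC\setminus\cA$ lands in the filled Julia set of a polynomial-like restriction with $U\subset\Omega$.

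A filled Julia set does not change if $U$ is replaced by a slightly smaller union of polygons with rational vertices. So there are only countably many such filled Julia sets, and we may discard those of measure zero. The critical points they contain are free. For each set of free critical points that occurs in this way, choose one filled Julia set containing exactly these critical points. This gives $K_1,\dots,K_r$.

Let $K$ be one of the other filled Julia sets, and let $K_i$ contain the same critical points. By Lemma \ref{lem_straight}(b), almost every orbit in $K$ converges to $K_i$, and so lands in $K_i$. This proves the first statement. In particular, $\cJ(f)$ agrees with the backward orbit of $\partial K_1\cup\dots\cup\partial K_r$ up to a null set. The last statement now follows from Lemma \ref{lem_straight}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor_measure} and \ref{cor_conv}]
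The first statement of Corollary \ref{cor_measure} is immediate. Under the hypothesis of either corollary, no $P_i$ has a recurrent critical point in its Julia set. By a theorem of Urba\'nski \cite{urbanski}, the Julia set of such a polynomial has Hausdorff dimension less than $2$. So $\meas\cJ(f)=0$.

In Corollary \ref{cor_conv}, all critical points of $P_i$ with bounded orbit lie in $\cJ(P_i)$. So $P_i$ has no finite attracting or parabolic cycle. It has no Siegel disk either, because by Ma\~n\'e's theorem \cite{mane} the boundary of a Siegel disk lies in $\omega(x)$ for a recurrent critical point $x\in\cJ(P_i)$. Hence $\cK(P_i)=\cJ(P_i)$, and all $K_i$ have measure zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_one}]
The condition is clearly sufficient. Suppose that $\meas\partial K_i>0$. By Lemma \ref{lem_straight}(b), the set $K_i$ contains a critical point, which is then unique and simple. In the notation of the proof of that lemma, $P_i:\phi(\bigcup Z^+)\to\phi(B)$ is a generalized polynomial-like map with a single critical point.

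By a theorem of McMullen and Lyubich \cite[\S2, Corollary 2]{lyubich91}, the filled Julia set of such a map has measure zero unless the nest of critical pieces is periodic. So this nest is periodic. Its deep pieces and their forward images along the period lie in $\phi(U')$. They yield a quadratic-like restriction of an iterate of $f$ whose filled Julia set $K$ is the component of $K_i$ containing the critical point \cite{bh}. The orbit of $K$ is a full compact set containing the critical orbit. By Lemma \ref{lem_straight}(b), almost every point of $K_i$ lands in $K$. Hence $\meas\partial K>0$.
\end{proof}

\section{Proof of Theorem \ref{thm_universal}}\label{sec_universal}

For $a=(a_0,\dots,a_{d-2})\in\dC^{d-1}$, let $P_a(\zeta)=\zeta^d+a_{d-2}\zeta^{d-2}+\dots+a_0$. We may assume that $P=P_{a^*}$, and we only consider $a$ with $|a-a^*|\le1$.

\begin{lemma}\label{lem_family}
For large $k$ there are $\lambda=\lambda_k$, and $q$ and $c$ depending on $k$ and continuously on $a$, such that the Newton map $f$ of $g(z)=\int_0^ze^{q(t)}\,dt+c$ satisfies
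\[
F_a(\zeta):=\lambda f^2(\zeta/\lambda)\to P_a(\zeta)\qquad\text{as }k\to\infty,
\]
locally uniformly in $\zeta$ and uniformly in $a$. Moreover, $q(z)=\lambda^{-d}(P_a(\lambda z)-a_0)$, and $0$ is not an asymptotic value of $g$.
\end{lemma}

\begin{proof}
Choose $b_k$ and $\lambda$ with $b_k^d=(2k+1)\pi i$ and $\lambda^{d-1}=-d\,b_k^{d+1}$. Then $\lambda/b_k\to\infty$. Define $q$ as in the statement, so that its coefficients tend to those of $z^d$. For $|s|\le1$, let $b\sim b_k$ be the solution of $q(b)=(2k+1)\pi i+s$, and put $c=-b$. Then $f(0)=b$.

Let $E(z)=\int_0^ze^{q(t)}\,dt$. Substitute $v=q(t)$, and integrate along the negative axis and then along the circle $|v|=|q(b)|$. This shows that $E(b)$ and the finite asymptotic values of $E$ are bounded independently of $k$, $a$ and $s$. So $0$ is not an asymptotic value of $g$, and
\[
f(b)=b+e^{-s}(E(b)-b)=b_k(1-e^{-s}+o(1)).
\]
By Rouch\'e's theorem, there is a unique $s$ with $\lambda f(b)=a_0$. It depends continuously on $a$, and we fix this value.

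The function $v(z)=z-f(z)$ satisfies $v'=1-q'v$ and $f'=q'v$. For $z=O(1/\lambda)$, this gives $v(z)=-b(1+o(1))$, and hence
\[
f(z)=b-bq(z)+o(b\lambda^{-d}).
\]
In particular, $f(z)-b=o(b^{1-d})$. Within this distance from $b$ we have $v=b(1+o(1))$, and so $f'=db^d(1+o(1))$. Therefore
\[
\lambda f^2(z)=a_0-\lambda d\,b^{d+1}q(z)+o(1)=a_0+\lambda^dq(z)+o(1)=P_a(\lambda z)+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_hybrid}
For large $k$ there is $a$ such that $F_a$ has a polynomial-like restriction hybrid equivalent to $P$.
\end{lemma}

\begin{proof}
For a Beltrami coefficient $\mu$ with compact support, let $\phi_\mu(\zeta)=\zeta+O(1/\zeta)$ be the corresponding quasiconformal map. Fix a large $R$, so that $|P(\zeta)|>16|\zeta|$ and $P_a'(\zeta)\ne0$ for $|\zeta|\ge R/4$. With a fixed smooth cut-off function, interpolate between $F_a$ on $|\zeta|\le R$ and $P_a$ on $|\zeta|\ge2R$. This gives a quasiregular map $\tilde F_a$ whose dilatation tends to $1$ as $k\to\infty$.

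Write $\tilde F_a=Q_a\circ\theta_a$, where $\theta_a(\zeta)=\zeta+O(1/\zeta)$ is quasiconformal and $Q_a$ is a polynomial. Then $Q_a$ is monic and centred. As $k\to\infty$, we have $\theta_a\to\mathrm{id}$ and $Q_a-P_a\to0$, uniformly in $a$. The Beltrami coefficient $\nu_a$ of $\theta_a^{-1}$ is small, is supported in $\{R-1\le|\zeta|\le2R+1\}$, and depends continuously on $a$.

Let $\mathcal X$ be the compact convex set of pairs $(a,\Theta)$, where $|a-a^*|\le1$ and $\Theta$ is holomorphic in $\{|\zeta|>R/4\}$ with $|\Theta(\zeta)-\zeta|\le1$. For such a pair put
\[
\mu_0=\Theta^*\nu_a,\qquad\mu=\sum_{n\ge0}(P^n)^*\mu_0,\qquad Q=\phi_\mu\circ P\circ\phi_{P^*\mu}^{-1}.
\]
The support of $\mu_0$ lies in $\{R/2<|\zeta|<3R\}$. So the terms of the sum have disjoint supports, $P^*\mu=\mu-\mu_0$ is supported in $\overline{\cD(0,R/4)}$, and $\mu=0$ on $\cK(P)$. The map $Q$ is a monic centred polynomial, and $Q\to P$ as $k\to\infty$.

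Identify monic centred polynomials with their coefficient vectors. For large $k$, the map
\[
(a,\Theta)\mapsto(a-Q_a+Q,\ \phi_{P^*\mu})
\]
sends $\mathcal X$ into itself. It is continuous, because bounded convergence of Beltrami coefficients in measure implies convergence of the normalized maps. By the Schauder--Tychonoff theorem, it has a fixed point.

At the fixed point, $Q=Q_a$ and $\Theta=\phi_{P^*\mu}$. The normalized map $\theta_a^{-1}\circ\phi_{P^*\mu}$ has Beltrami coefficient $\mu_0+P^*\mu=\mu$, and so it equals $\phi_\mu$. Thus
\[
\phi_\mu\circ P=Q_a\circ\phi_{P^*\mu}=Q_a\circ\theta_a\circ\phi_\mu=\tilde F_a\circ\phi_\mu.
\]
Since $\tilde F_a=F_a$ on $\phi_\mu(\cD(0,R/2))$, the map $\phi_\mu$ is the required hybrid conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_universal}]
Take $g$ from Lemmas \ref{lem_family} and \ref{lem_hybrid}. It is not of the form $\tilde pe^{\tilde q}$, since $\tilde p'+\tilde pq'$ cannot be a non-zero constant when $d\ge2$. This proves the first statement. For $d=2$ we have $q(t)=t^2$, and the substitution $z\mapsto iz$ turns this into $-t^2$.

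Suppose that $\cJ(P)$ is connected, and let $K$ be the filled Julia set of the restriction of $f^2$. The free critical points of $f$ are the zeros of $q'$. They are the $d-1$ critical points of the restriction, so they lie in $K$. The set $f(K)$ lies near $b$ and is the image of $K$ under a local inverse of $f$. So $K\cup f(K)$ is a full compact set containing the free critical orbits. By Theorem \ref{thm_main} and Lemma \ref{lem_straight}(b), almost every orbit converges to a zero of $g$ or to $K\cup f(K)$. In the second case it lands in $K$.
\end{proof}

\end{document}
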